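# Growth and breakdown of the Fulde-Ferrell-Larkin-Ovchinnikov pairing peak in polarized Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) peak in the pair susceptibility of a three-dimensional polarized Fermi gas grows, and where its growth ends. Within the self-consistent $t$-matrix approach, at any coupling and under a regularity assumption, the peak obeys an explicit scaling law. Its height grows as $(p-p_c)^{-2}$ at zero temperature, as $1/T$ at the critical polarization $p_c$, and as $1/T^2$ below it. At weak coupling we go beyond this approach in a controlled expansion. An identity shows that the very presence of the peak makes pairs of opposite momenta attract each other. The normal phase then becomes unstable toward $s$-wave quartets while the susceptibility is still finite, at both zero and nonzero temperature. We obtain the maximum height of the peak, its minimum width, and its line shape in the pair-momentum distribution.

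---

*Introduction –* In an attractive Fermi gas with unequal spin populations, pairs can form most easily with a nonzero total momentum $Q_0$. Their condensation gives the FFLO superfluid [1,2]. In an isotropic gas all directions of $\mathbf Q_0$ are equivalent, and the resulting fluctuations prevent a continuous transition at $T>0$ [3]. Pini, Pieri, and Calvanese Strinati [4] proposed to observe these fluctuations directly. By solving the self-consistent $t$-matrix equations numerically, they found in the normal phase a strong peak at $Q_0$, both in the pair susceptibility and in the pair-momentum distribution. They later located the underlying quantum critical point and found a dynamical exponent $z=2$ [5]. Recently, Pirolo, Pisani, and Pieri [6] obtained one-loop exponents and placed the transition on a three-dimensional lattice, where the soft modes are isolated points, in the mean-field class. For the isotropic gas, it remains to establish by what law the peak grows, and whether the normal phase can sustain an arbitrarily high peak.

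In the present work we address both questions. We first derive the low-temperature law of the peak within the approach of Ref. [4], and find that it is not of mean-field type. We then treat the microscopic Hamiltonian at weak coupling, where the omitted diagrams are controlled, and show that the peak height is bounded. The bound is set by a four-fermion (quartet) instability that the $t$-matrix approach does not contain.

The Hartree treatment of modes that are soft on a sphere is due to Brazovskii [7]. Its quantum version, including a square-root self-energy at $T=0$, was developed for pion condensation and helical magnets [8]. Quartet order has been proposed to arise from melted pair-density waves [9]. Closest to our mechanism, Wu and Wang [10] derived a $d$-wave quartet instability in two dimensions for special ordering vectors, the $s$-wave channel being repulsive in their case. The attraction found here is in the $s$ wave and requires no tuning.

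*Pair susceptibility –* We consider spin-$\frac12$ fermions of mass $m$ with a contact attraction of bare strength $v_0$ and scattering length $a_F$, and set $\hbar=k_B=1$. The total density $n$ defines $k_F=(3\pi^2n)^{1/3}$, $v_F=k_F/m$, $E_F=T_F=k_F^2/2m$, and $N_0=mk_F/2\pi^2$. The polarization is $p=(n_\uparrow-n_\downarrow)/n$. The pair susceptibility $\chi(Q)$ is the static correlation function of $\hat\Delta=v_0\hat\psi_\uparrow\hat\psi_\downarrow$.

We write $\epsilon(Q)=1/[N_0\chi(Q)]$ and $\epsilon=\epsilon(Q_0)$. Near the peak and at low Matsubara frequency, the pair propagator has the form [5]

$$
\Gamma^{-1}(Q,\Omega)=N_0\left[\epsilon+\xi_0^2(Q-Q_0)^2+\tau_0|\Omega|\,e^{-i\alpha\,{\rm sgn}\,\Omega}\right], \tag{1}
$$

where $|\alpha|<\pi/2$ and $\chi(Q)=\Gamma(Q,0)$. The peak has height $1/(N_0\epsilon)$ and half-width $\kappa=\sqrt\epsilon/\xi_0$. The problem is to find $\epsilon(p,T)$.

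*Self-consistent $t$-matrix approximation near the critical point –* With four-vectors $k$ and $q=(\mathbf Q,\Omega)$, and with $\int_k$ denoting the momentum integral and Matsubara sum, the equations of Ref. [4] are

$$
\Gamma^{-1}(q)=-\frac1{v_0}-\int_kG_\uparrow(k)G_\downarrow(q-k),\qquad
\Sigma_\sigma(k)=-\int_q\Gamma(q)G_{\bar\sigma}(q-k). \tag{2}
$$

Here $G_\sigma$ is dressed by $\Sigma_\sigma$, and the densities are held fixed. The soft pairs act on the fermions through their total weight $\int_q\Gamma$. Its singular part, measured from the critical point, is

$$
\delta D=\frac{D_0}{4}\sqrt{\tilde T}\;S(\epsilon/\tilde T),\qquad
D_0=\frac{Q_0^2}{\pi^2N_0\xi_0\tau_0},\qquad \tilde T=2\pi\tau_0T, \tag{3}
$$

$$
S(x)=\int_0^\infty\!\frac{ds}{\sqrt{\pi s}}\left[e^{-sx}W(s)-\frac{2\cos\alpha}{s}\right],\qquad
W(s)=\frac{\sinh(s\cos\alpha)}{\cosh(s\cos\alpha)-\cos(s\sin\alpha)}. \tag{4}
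$$

We assume that all other variables in Eqs. (2) respond linearly to $\delta D$ and to $p-p_c$. This assumption is stated precisely in the Supplemental Material and verified there at weak coupling. It gives

$$
\epsilon=t+u\,\delta D=t+\frac g4\sqrt{\tilde T}\,S(\epsilon/\tilde T), \tag{5}
$$

with $t=c\,(p-p_c)$ and $g=uD_0$. Since the normal phase at $T=0$ lies at $p>p_c$, one has $c/g>0$.

Close to the critical point $\delta D\sim\sqrt\epsilon$, so that the left-hand side of Eq. (5) is negligible. The function $S$ decreases strictly from $+\infty$ to $-\infty$. There is thus a unique solution, with the limits

$$
\frac1{N_0\chi(Q_0)}\simeq
\begin{cases}
\left(t/g\cos\alpha\right)^2, & T=0,\ p>p_c,\\[2pt]
x_*\tilde T, & p=p_c,\\[2pt]
\left(g\tilde T/4t\right)^2, & T\to0,\ p<p_c,
\end{cases} \tag{6}
$$

where $S(x_*)=0$. The exponents of the susceptibility and of the correlation length are $\gamma=2$ and $\nu=1$, twice their mean-field values. The number $x_*$ depends only on $\alpha$, and equals $0.0994$ for $\alpha=0$.

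*Analytical results beyond the $t$-matrix approximation –* For $k_F|a_F|\ll1$ the critical polarization is exponentially small. The Zeeman field is $h=2pE_F/3$, and we let $\eta=1.1997$ be the root of $\eta={\rm artanh}(1/\eta)$. For $T\ll h$ we find

$$
y_0\equiv\frac{v_FQ_0}2=\eta h,\qquad \xi_0=\frac{v_F}{2h\sqrt{2(\eta^2-1)}},\qquad \tau_0=\frac{\pi}{4y_0},\qquad\alpha=0,
$$

$$
c=\frac1{p_c},\qquad u=\frac{\pi^2}{8y_0^2},\qquad g=\frac{8\pi}9\eta\sqrt{2(\eta^2-1)}\;p_c^2=3.14\,p_c^2. \tag{7}
$$

The first line is standard, while the second fixes the remaining constants in Eq. (5). In this limit Eq. (5), with its left-hand side retained, holds to leading order for the full Hamiltonian as long as the normal phase is stable.

Stability is governed by two scattering processes among pairs on the sphere. Forward scattering has angular harmonics $U_l$. Scattering from $(\mathbf Q,-\mathbf Q)$ to $(\mathbf Q',-\mathbf Q')$ has harmonics $V_l$, with $l$ even. Summing the two series of ladder diagrams gives the conditions

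$$
1+U_l\Pi>0,\qquad 1+V_l\Pi>0,\qquad \Pi=N_0\int_q\Gamma^2=-\frac{\partial\,\delta D}{\partial\epsilon}. \tag{8}
$$

Because $\Pi$ diverges as $\epsilon\to0$, a single attractive harmonic is enough to bound the peak.

Our central result is that the $s$-wave quartet coupling is fixed by the susceptibility itself. At any ratio $T/h$,

$$
V_0=-\frac{4}{v_F^2Q_0^2}\int_0^{Q_0}\frac{dQ}{Q}\,{\rm artanh}\frac{Q}{Q_0}\;\frac{d}{dQ}\Big\{Q\,[\epsilon(0)-\epsilon(Q)]\Big\}. \tag{9}
$$

If $\chi(Q)$ rises from $Q=0$ up to its peak at $Q_0$, the integrand is positive and $V_0<0$. *An FFLO peak thus implies an attraction between pairs of opposite momenta.* Combining Eqs. (8) and (9), a sharp peak in a stable normal phase must satisfy

$$
\kappa\,\chi(Q_0)^2\left[\frac1{\chi(0)}-\frac1{\chi(Q_0)}\right]<\frac{\pi v_F^2}{T}. \tag{10}
$$

For $T\ll h$ all channels can be compared. The most attractive one is the $s$-wave quartet channel, with $V_0=-0.4756\,u$. The next one is the octupolar deformation of the sphere, with $U_3=-0.242\,u$. The limit of stability is therefore $u\Pi=2.103$, and

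$$
mk_F\,\chi(Q_0)\le\min\left\{\frac{35.4}{p_c^4},\ \ 18.0\left(\frac{T_F}{p_cT}\right)^{2/3}\right\}. \tag{11}
$$

The first value is attained at the limit of stability for $T/T_F\ll p_c^5$, and the second for $p_c^5\ll T/T_F\ll p_c$.

Since Eq. (5) drives $\epsilon$ to zero as $t$ decreases, this limit is met at every such temperature, including $T=0$. There it lies at $t=2.90\,p_c^4$, where the local exponent $d\ln\epsilon/d\ln t$ has grown from $1$ to $1.68$. The isotropic quantum critical point is thus never reached at weak coupling. The asymptotic laws (6) then describe the continuation of the isotropic $t$-matrix solution past this limit.

That solution is also unstable within Eqs. (2), once rotational symmetry is not imposed on $\Gamma$. These equations contain the $U_l$, and acquire an $l=3$ zero mode at $1+U_3\Pi=0$.

Equations (10) and (11) are limits of local stability. At weak coupling, mean-field theory predicts a first-order transition to a crystalline FFLO state shortly before $\chi$ diverges [11,12], so the last stretch of the normal branch is metastable. In mean-field theory that branch survives until $\chi=\infty$, and in the Hartree theory of Ref. [7] it survives indefinitely at $T>0$. Here it ends at finite $\chi$. We do not claim that a quartet superfluid is the equilibrium phase beyond this point.

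*Proposed experimental test –* The momentum distribution of the molecules produced by a fast magnetic-field sweep [13] was identified in Ref. [4] as the accessible observable. Near $Q_0$ we find

$$
n^{\rm proj}_{\rm pair}(Q)=n_{\rm bg}+n_0\left\{\frac1Y-2\,{\rm Re}\left[e^{i\alpha}\psi(1+Ye^{i\alpha})\right]-2\cos\alpha\,\ln\tilde T\right\},
\qquad Y=\frac{\epsilon+\xi_0^2(Q-Q_0)^2}{\tilde T}. \tag{12}
$$

Here $\psi$ is the digamma function, $n_0>0$, and $n_{\rm bg}$ is a background that stays continuous at the critical point. The singular term decreases strictly with $Y$, so its maximum coincides with that of $\chi$.

For $\epsilon\gg\tilde T$ the peak is only logarithmic. For $\epsilon\ll\tilde T$ it is a Lorentzian of half-width $\kappa$, and on the $t$-matrix branch with $p<p_c$ its height grows as $(p_c-p)^2/T$. Data taken in a box trap at different $p$ and $T$ should collapse on Eqs. (5) and (12).

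In the Lorentzian regime, Eq. (11) becomes a bound on the measured width, which does not involve the efficiency of the sweep:

$$
\kappa/Q_0\ge0.82\,(p_cT/T_F)^{1/3}. \tag{13}
$$

For orientation only, extrapolation to a polarization $0.4$ and $T=0.01\,T_F$, as considered at unitarity in Ref. [4], gives $mk_F\chi(Q_0)\lesssim7\times10^2$ and $\kappa\gtrsim0.13\,Q_0$.

*Conclusions –* We have obtained the law of growth and the line shape of the FFLO peak found numerically in Ref. [4]. At strong coupling these results rest on the $t$-matrix approximation and on our regularity assumption. At weak coupling they follow from a controlled diagrammatic expansion, which also shows that the peak generates the quartet attraction that ends its growth. We have not determined the sign of $V_0$ at unitarity. If it remains negative there, the strongest FFLO fluctuations should be accompanied by growing correlations between molecules of opposite momenta.

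---

## Supplemental material

All decimal numbers in this paper are evaluations of the displayed formulas.

### Pair susceptibility near the critical point

#### *Weight of the soft modes*

The radial integral of Eq. (1) gives

$$
\int_q\Gamma=\frac{Q_0^2}{2\pi N_0\xi_0}\,\frac{T}{\sqrt{\tilde T}}\sum_{j=-\infty}^{\infty}\left(x+|j|e^{-i\alpha\,{\rm sgn}\,j}\right)^{-1/2},\qquad x=\epsilon/\tilde T. \tag{S1}
$$

We use $A^{-1/2}=\int_0^\infty ds\,e^{-sA}/\sqrt{\pi s}$. The sum over $j$ is then geometric and equals $W(s)$. At $\epsilon=T=0$ it is replaced by the integral $2\cos\alpha/s$. Subtracting this value removes the ultraviolet divergence and yields Eqs. (3) and (4).

Since $W>0$, one has $S'<0$. The behavior of $W$ at large and small $s$ gives

$$
S\simeq x^{-1/2}\quad(x\to0),\qquad S\simeq-4\cos\alpha\,\sqrt x\quad(x\to\infty).
$$

These limits imply Eq. (6). For $\alpha=0$ one has $W=\coth(s/2)$ and $S=x^{-1/2}+2\zeta(\frac12,1+x)$, with $\zeta$ the Hurwitz function. Expanding $\zeta$ in $x$ gives $x_*=0.0994$.

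#### *Feedback on the peak*

Let $\Gamma_c$ be the solution at $p=p_c$ and $T=0$, and measure momenta from the moving maximum $Q_0$. The difference $\Gamma-\Gamma_c$ has two parts.

The first part is due to $\epsilon$ and $T$ in Eq. (1). Integrated against a function $F$ that is Lipschitz at $(Q_0,0)$, it gives $F(Q_0,0)\,\delta D$ up to terms $O(\epsilon\ln\epsilon,\,T)$. The second part is $-\Gamma_c^2X$, where the remaining change $X$ of $\Gamma^{-1}$ vanishes on the sphere as $(Q-Q_0)^2$ or $|\Omega|$. This part is integrable and linear in $X$.

In Eq. (2), $F$ is the angular average $\bar G_{\bar\sigma}$ of $G_{\bar\sigma}(q-k)$. The soft modes therefore act as a source $\delta\Sigma_\sigma=-\delta D\,\bar G_{\bar\sigma}$. Two singularities need attention.

1. The average $\bar G_{\bar\sigma}$ has logarithmic edges at $|k\pm k_{F\bar\sigma}|=Q_0$. They lie off the Fermi surface of spin $\sigma$, because $k_{F\uparrow}-k_{F\downarrow}<Q_0<k_{F\uparrow}+k_{F\downarrow}$ [5]. In the pair bubble, the double pole of $G_\sigma^2$ is thus integrated against a smooth function, and the result is finite.
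2. The average jumps at zero frequency, which is the origin of the non-Fermi-liquid self-energy. This alters the source only for $\tau_0|\omega|\lesssim\lambda\equiv\max(\epsilon,\tilde T)$. The window contributes $O(\lambda\,\delta D,\lambda^{3/2})$ to the bubble.

Our *regularity assumption* concerns the linearized Eqs. (2) and number equations for $\delta\Sigma_\sigma$, $\delta\mu_\sigma$, and $X$. We assume that they have a unique solution, with a finite bubble, for given sources $\delta D$ and $p-p_c$, and that both sources affect the bubble at $(Q_0,0)$. This excludes an accidental second critical mode in the isotropic sector. The bubble at $(Q_0,0)$ is then linear in the two sources to leading order, which is Eq. (5).

### Connection with many-body diagrammatic theory

#### *Vertices at weak coupling*

We linearize the dispersion and set $\tilde\omega=\omega_n-ih$ and $d_j=\tilde\omega+i\mathbf v_F\cdot\mathbf Q_j/2$. Brackets denote the average over the direction of $\mathbf v_F$, and sums run over $\omega_n>0$. Integrating out the fermions gives the action

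$$
N_0\Big[\sum\epsilon(Q,\Omega)|\Delta|^2+\tfrac12\sum J\,\Delta_1\Delta_2^*\Delta_3\Delta_4^*+\dots\Big].
$$

Evaluating the energy integrals by residues gives the standard expressions [2,11]

$$
\epsilon(Q,\Omega)={\rm const}-2\pi T\,{\rm Re}\sum f_0\!\left(\tilde\omega+\tfrac12|\Omega|\right),\qquad
J=2\pi T\,{\rm Re}\sum\left\langle\frac{d_1+d_3}{4d_1d_2d_3d_4}\right\rangle. \tag{S2}
$$

Here, with $y=v_FQ/2$,

$$
f_l(\tilde\omega)=\frac12\int_{-1}^1\frac{P_l(x)\,dx}{\tilde\omega+iyx}=\frac iy\,\mathcal Q_l(z),\qquad z=\frac{h+i\omega_n}{y}. \tag{S3}
$$

The Legendre function of the second kind satisfies $\mathcal Q_l(z+i0)=\mathsf Q_l(z)-i\pi P_l(z)/2$ on the cut.

At $T=0$, Eq. (S2) reads $\epsilon(Q)={\rm const}+\frac12\int_{-1}^1\ln|h-yx|\,dx$. Its minimum is at $z_0=h/y_0=1/\eta$, where $\mathsf Q_0=\eta$ and $\mathsf Q_1=0$. There $\partial_y^2\epsilon=1/[h^2(\eta^2-1)]$, $\partial_h\epsilon=1/h$, and ${\rm Re}f_0=\pi/2y_0$. This gives $\xi_0$, $c$, and $\tau_0$ in Eq. (7). The thermal shift of $\epsilon$, of order $T^2/h^2$, is absorbed in $t$.

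There are four normal contractions of the quartic term and one anomalous contraction for each $\Delta^*\Delta^*$. The two couplings are therefore

$$
U=2J(\mathbf Q,\mathbf Q,\mathbf Q',\mathbf Q'),\qquad V=J(\mathbf Q,\mathbf Q',-\mathbf Q,-\mathbf Q').
$$

We expand $U=\sum_l(2l+1)U_lP_l(\hat{\mathbf Q}\cdot\hat{\mathbf Q}')$, and likewise $V$. The addition theorem gives

$$
U_l=-\pi T\,{\rm Re}\sum\partial_\omega f_l^2,\qquad V_l=\pi T\,{\rm Re}\sum\frac{f_l^2}{\tilde\omega}\quad(l\ \text{even}). \tag{S4}
$$

At $T=0$ these become

$$
U_l=\frac{\frac{\pi^2}4P_l(z_0)^2-\mathsf Q_l(z_0)^2}{2y_0^2},\qquad
V_l=-\frac1{2y_0^2}\,{\rm Re}\int_{z_0+i0}^{\infty}\mathcal Q_l(z)^2\,\frac{dz}z. \tag{S5}
$$

At fixed $h$, the soft modes shift $\epsilon$ by $U_0\delta D$. This is the term obtained by inserting the self-energy (2) once in either line of the bubble. They also change $n_\uparrow-n_\downarrow=2N_0h$ by $-N_0(\partial_h\epsilon)\,\delta D$. Restoring $p$ requires $\delta h=\delta D/2h$, which adds $\delta D/2h^2$ to $\epsilon$. The change of the total density matters only at higher order in $h/E_F$. Hence

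$$
u=U_0+\frac{\eta^2}{2y_0^2}=\frac{\pi^2}{8y_0^2}, \tag{S6}
$$

and $g=uD_0$ takes the value (7). The remaining feedback terms are small, as shown next, so the regularity assumption holds in this limit.

#### *Omitted diagrams*

We need the region $\epsilon\ll1$ with $u\Pi$ at most of order one, where $u|\delta D|\lesssim\max(\epsilon,\,g\sqrt{\tilde T})\ll1$. The corrections are of four kinds.

1. Particle-hole processes [14] and pairs far from the sphere shift $p_c$. They change the coefficients above only by a relative amount $O(k_F|a_F|)$. We define $p_c$ as the point where Eq. (5) extrapolates to $\epsilon=0$ at $T=0$.
2. A loop of two soft lines carrying total momentum $K$ equals $\Pi$ for $K\ll\kappa$. For $K\gg\kappa$ the two shells intersect only in a ring, and the loop is reduced by $\kappa/K$, up to logarithms. Diagrams other than the Hartree term and the two ladders contain such a loop with $K$ integrated over the scale $Q_0$. They are smaller by $\kappa/Q_0\sim\sqrt\epsilon$, again up to logarithms. This is the power counting of Refs. [7,8].
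3. The projected vertex with $2n$ legs scales as $N_0h^{2-2n}$. Each additional soft contraction costs $\delta D/h^2\sim u\,\delta D$.
4. External frequencies change the pole structure in Eq. (S2) only in a window of width $|\Omega|$. The angular projections remain bounded there because $0<z_0<1$. The relative correction is $O(|\Omega|/h)$.

All these corrections vanish as $k_Fa_F\to0^-$. Pairing between equal spins is disregarded, as in Ref. [4].

#### *Stability conditions*

Consider a small anisotropic shift $\delta\epsilon_l$. It changes the weight of the soft modes by $-\Pi\,\delta\epsilon_l$, and thereby generates a further shift $-U_l\Pi\,\delta\epsilon_l$.

Similarly, consider a term $\frac12N_0\sum M\Delta^*_q\Delta^*_{-q}+{\rm c.c.}$ in the action. It induces $\langle\Delta_q\Delta_{-q}\rangle=-N_0M\Gamma^2$, and thereby a further term $-V_l\Pi M$.

The two responses are thus enhanced by $(1+U_l\Pi)^{-1}$ and $(1+V_l\Pi)^{-1}$, which gives Eq. (8). Criteria of this form are familiar for vestigial order [15].

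#### *Derivation of Eqs. (9) and (10)*

Define

$$
\phi(y)=2\pi T\,{\rm Re}\sum\left[\frac{\tilde\omega}{\tilde\omega^2+y^2}-\frac1{\tilde\omega}\right].
$$

Since $f_0=y^{-1}\int_0^y dy'\,\tilde\omega/(\tilde\omega^2+y'^2)$, Eq. (S2) gives

$$
\phi(y)=\frac{d}{dy}\Big\{y\,[\epsilon(0)-\epsilon(y)]\Big\}. \tag{S7}
$$

We insert the same representation of $f_0$ twice in Eq. (S4) and take partial fractions:

$$
V_0=-\frac1{2y_0^2}\int_0^{y_0}\!\!dy\int_0^{y_0}\!\!dy'\,\frac{\phi(y)-\phi(y')}{y^2-y'^2}
=-\frac1{y_0^2}\int_0^{y_0}\!\!dy\,\phi(y)\,\frac{{\rm artanh}(y/y_0)}{y}. \tag{S8}
$$

The last step uses the symmetry in $y$ and $y'$, the fact that $\phi=O(y^2)$, and the principal value $\mathcal P\!\int_0^{y_0}dy'/(y^2-y'^2)={\rm artanh}(y/y_0)/y$. This is Eq. (9).

If $\epsilon(y)$ decreases on $[0,y_0]$, Eq. (S7) shows that $\phi\ge0$ there. At $T=0$ this is explicit, since $\phi=-\frac12\ln|1-y^2/h^2|$ and $\eta<\sqrt2$. Using ${\rm artanh}\,x\ge x$ we obtain

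$$
-V_0\ge\frac{4\,[\epsilon(0)-\epsilon(Q_0)]}{v_F^2Q_0^2}. \tag{S9}
$$

All terms of $\Pi$ are positive at weak coupling. Keeping only $\Omega=0$ gives

$$
\Pi\ge\frac{TQ_0^2}{4\pi N_0\xi_0\,\epsilon^{3/2}}=\frac{N_0TQ_0^2}{4\pi}\,\kappa\,\chi(Q_0)^2. \tag{S10}
$$

Inserting Eqs. (S9) and (S10) in $|V_0|\Pi<1$ yields Eq. (10).

#### *Comparison of all channels for $T\ll h$*

For $l=0$ we take the integral (S5) along the real axis. We substitute $z=\tanh(s/2)$ for $z<1$ and $z=\coth(s/2)$ for $z>1$, and find

$$
\frac{V_0}{u}=-\frac4{\pi^2}\left[\frac78\zeta(3)+\frac14\int_{2\eta}^\infty\frac{s^2\,ds}{\sinh s}-\frac{\pi^2}4\ln\eta\right].
$$

The bracket equals $1.0518+0.5708-0.4492$, so that $V_0/u=-0.4756$.

The Legendre recursion, started from $\mathsf Q_0=\eta$ and $\mathsf Q_1=0$, gives $U_l/u=P_l^2-4\mathsf Q_l^2/\pi^2$:

| $l$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
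| $U_l/u$ | 0.42 | 0.69 | 0.15 | −0.24 | −0.22 | 0.02 | 0.17 | 0.10 | −0.06 |

To bound the remaining harmonics we use Heine's integral [16],

$$
\mathcal Q_l(\cosh w)=\int_0^\infty ds\,(\cosh w+\sinh w\cosh s)^{-l-1},
$$

on the path $w=\rho+i\theta_0$, with $\rho\ge0$ and $\cos\theta_0=z_0$. The expression in parentheses equals $e^w[1+(1-e^{-2w})\sinh^2(s/2)]$. Because $\cos2\theta_0>0$, its modulus is at least $e^\rho(1+\frac12s^2\sin^2\theta_0)$. Therefore

$$
|\mathcal Q_l|\le c_l\,e^{-(l+1)\rho},\qquad c_l=\frac{\pi}{\sqrt2\,\sin\theta_0}\,\frac{(2l-1)!!}{(2l)!!}. \tag{S11}
$$

The $c_l$ decrease with $l$, with $c_2=1.508$ and $c_9=0.746$. Setting $\rho=0$ gives

$$
|U_l|/u\le4c_9^2/\pi^2<0.23\qquad(l\ge9).
$$

The contour in Eq. (S5) can be deformed to the same path, on which $|dz/z|=|\tanh w|\,d\rho\le d\rho$. This gives

$$
|V_l|/u\le\frac{4c_l^2}{\pi^2(2l+2)}<0.16\qquad(l\ge2).
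$$

Hence $V_0$ is the most attractive of all couplings, and $U_3$ is the next.

From Eqs. (3) and (4),

$$
u\Pi=\frac{g}{4\sqrt{\pi\tilde T}}\int_0^\infty ds\,\sqrt s\;e^{-s\epsilon/\tilde T}\coth\frac s2\ \ge\ \max\left\{\frac{g}{2\sqrt\epsilon},\ \frac{g\tilde T}{8\epsilon^{3/2}}\right\}, \tag{S12}
$$

because $\coth(s/2)\ge\max(2/s,1)$. The two bounds become equalities for $\tilde T\ll\epsilon$ and $\tilde T\gg\epsilon$, respectively. With $\tilde T=3\pi^2T/(4\eta p_cT_F)$, the condition $0.4756\,u\Pi<1$ gives

$$
\epsilon>\max\left\{0.557\,p_c^4,\ \ 1.099\,(p_cT/T_F)^{2/3}\right\}.
$$

Equations (11) and (13) follow from $mk_F\chi=2\pi^2/\epsilon$ and $Q_0\xi_0=1.280$.

At $T=0$, Eq. (5) reads $t=\epsilon(1+2u\Pi)$. At the limit of stability this gives $t=2.90\,p_c^4$ and $d\ln\epsilon/d\ln t=(1+2u\Pi)/(1+u\Pi)=1.68$.

### Projected pair-momentum distribution

We start from the expression used in Ref. [4],

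$$
n^{\rm proj}_{\rm pair}(Q)=T\sum_\Omega e^{i\Omega0^+}\left[\mathcal F_2+\mathcal F_1^2\,\Gamma\right].
$$

Here $\mathcal F_j$ is the pair bubble weighted by the $j$th power of the molecular wave function $\varphi$. The $\mathcal F_j$ are continuous at $(Q_0,0)$, and $\mathcal F_1(Q_0,0)$ is real. The singular part is therefore

$$
n_0\sum_j\left(Y+|j|e^{-i\alpha\,{\rm sgn}\,j}\right)^{-1},\qquad n_0=\frac{\mathcal F_1(Q_0,0)^2}{2\pi N_0\tau_0}. \tag{S13}
$$

The sum is cut off at $|j|=j_{\max}\propto1/\tilde T$. For large $j_{\max}$,

$$
\sum_{j=1}^{j_{\max}}(Y+je^{-i\alpha})^{-1}\simeq e^{i\alpha}\left[\ln j_{\max}-\psi(1+Ye^{i\alpha})\right].
$$

This gives Eq. (12), with the cutoff absorbed in $n_{\rm bg}$. The derivative of Eq. (S13) with respect to $Y$ is $-n_0\int_0^\infty ds\,s\,e^{-sY}W(s)<0$, so the singular term is maximal at $Q_0$.

At weak coupling the bubble is dominated by the Fermi surface, and $\mathcal F_1(Q_0,0)\simeq m\varphi(k_F)/(4\pi|a_F|)$. This fixes $n_0$ as well.
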